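# Sharp minimax constants in nonparametric regression and classification for functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic minimax risks of nonparametric regression and of classification when the covariates lie in an infinite-dimensional subset of a Polish metric space. This answers a question of Meister (2016), who found the convergence rates. If the logarithm of the packing number behaves like $c\delta^{-\gamma}$, then the minimax squared risk over the Hölder class with exponent $\beta$ and constant $C$ is equivalent to $\frac14C^2(c/\log n)^{2\beta/\gamma}$. A corresponding formula holds for every totally bounded convex set of infinite dimension, without any entropy condition. One estimator attains these limits without knowledge of the smoothness, the design or the entropy. On convex sets, the optimally tuned Nadaraya–Watson estimator with the uniform kernel loses exactly the factor four.

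## 1. Introduction

Curves, images and similar observations are conveniently modelled as random elements of a Polish metric space $(\mathcal X,\rho)$; see Ferraty and Vieu [10]. Prior knowledge about them, such as smoothness or monotonicity of the curves, is expressed by a set $\mathcal Y\subseteq\mathcal X$ which contains the data almost surely.

Meister [19] showed that the metric entropy of $\mathcal Y$ governs both regression and classification. If the entropy has the order $\delta^{-\gamma}$ and the target is $\beta$-Hölder continuous, then the minimax rates are $(\log n)^{-2\beta/\gamma}$ and $(\log n)^{-\beta/\gamma}$, respectively. He asked whether sharp asymptotics can be obtained, as Butucea and Tsybakov [8] did for deconvolution with dominating bias. Constants matter at such rates: to make up for a factor four in the squared risk, one has to raise the sample size to the power $2^{\gamma/\beta}$.

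We find these constants. The integrated regression risk and the excess risk of classification are determined by packing numbers, whereas the pointwise risk is determined by intrinsic covering numbers. The upper bounds rest on an elementary fact. At the packing scale, most sample points have one neighbour at which the target function is at least as large and one at which it is at most as large. Hence the midrange of the neighbouring values has only half the worst-case bias of their average.

Section 2 contains the geometric tools. Regression is treated in Section 3 and classification in Section 4, each with a discussion of earlier work. All proofs are given in Section 5.

## 2. Entropy conditions

Throughout, $\mathcal Y$ is an infinite, totally bounded Borel subset of $\mathcal X$. The letter $K$ denotes absolute constants, and $a_n\sim b_n$ means $a_n/b_n\to1$.

Let $\mathcal D(\delta)$ be the largest number of points of $\mathcal Y$ with mutual distances greater than $\delta$. Let $\mathcal N(\delta)$ be the least number of open $\delta$-balls with centres in $\mathcal Y$ which cover $\mathcal Y$. The *packing radii* of $A\subseteq\mathcal X$ are
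$$
r_k(A):=\sup_{x_0,\dots,x_k\in A}\ \min_{i<j}\rho(x_i,x_j),\qquad k\ge1,\tag{2.1}
$$
with $r_k(\emptyset):=0$. We write $r_k:=r_k(\mathcal Y)$. Then $0<r_k\downarrow0$, and $r_k\le\delta$ holds if and only if $\mathcal D(\delta)\le k$.

Since packing and covering numbers interlace, the entropy condition of [19] is equivalent to
$$
0<\underline c:=\liminf_{\delta\downarrow0}\delta^\gamma\log\mathcal D(\delta)\le\overline c:=\limsup_{\delta\downarrow0}\delta^\gamma\log\mathcal D(\delta)<\infty\tag{2.2}
$$
for some $\gamma>0$. The corresponding limits for $\mathcal N$ are denoted by $\underline c_0$ and $\overline c_0$. They are also positive and finite under (2.2).

We use a second condition, which prescribes no order of growth:
$$
r_{2k}/r_k\to1\qquad(k\to\infty).\tag{2.3}
$$
It holds if $\underline c=\overline c$ in (2.2). It also admits $r_k\sim1/\log\log k$ and $r_k\sim\exp\{-(\log k)^a\}$ with $a\in(0,1)$. The next lemma shows that it is automatic when
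$$
\mathcal X\text{ is a Banach space and }\mathcal Y\text{ is convex with an infinite-dimensional affine hull.}\tag{2.4}
$$

**Lemma 2.1.** *Assume (2.4), fix $\eta>0$ and put $A^\eta:=\{y\in\mathcal Y:\rho(y,A)\le\eta\}$. For all sufficiently large $k$,*
$$
r_{2k}(A^\eta)\ge(1-\eta)\,r_k(A)\qquad\forall A\subseteq\mathcal Y.
$$
*In particular, (2.3) holds.*

**Example 2.1 (Smooth and monotonic functions).** Hölder balls under the supremum metric and the monotonic functions from $[0,1]^d$ to $[0,1]$ under an $L_p$-metric are the two examples considered in [19]. Both satisfy (2.4).

**Example 2.2 (Lipschitz curves).** Let $\mathcal Y$ consist of all $L$-Lipschitz functions from $[0,1]$ to $[-L,L]$, with the supremum metric. By Kolmogorov and Tihomirov [14], (2.2) holds with $\gamma=1$ and $\underline c=\overline c=2L\log2$.

The following lemma is the source of the sharp upper bounds.

**Lemma 2.2.** *Let $X_1,\dots,X_m,X$ be i.i.d. in $\mathcal X$, let $k\ge1$, and let $T\subseteq\mathcal X$ and $g:\mathcal X\to\mathbb R$ be Borel. Put $I:=\{i\le m:X_i\in T\}$ and $\hat r:=r_k(\{X_i:i\in I\})$.*

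*(a) There are a set $S\subseteq I$ with $|S|\le2k$, determined by $X_1,\dots,X_m$ and an independent randomisation, and an event $F$ with $P(F)\le(3k+1)/(m+1)$, such that the following holds. On $\{X\in T\}\setminus F$ there exist $i,j\in S$ with*
$$
\rho(X,X_i)\le\hat r,\qquad\rho(X,X_j)\le\hat r,\qquad g(X_i)\le g(X)\le g(X_j).
$$

*(b) For $T=\mathcal X$ and $N(x):=\#\{i\le m:\rho(x,X_i)\le\hat r\}$, we have*
$$
E\frac1{N(X_1)}\le\frac km,\qquad E\frac1{1+N(X)}\le\frac{2k+1}{m+1}.
$$

Part (a) uses the leave-one-out argument known from stable sample compression (see Hanneke and Kontorovich [12]). Part (b) is a form of the Caro–Wei inequality (see Alon and Spencer [4]).

## 3. Nonparametric regression

The data are i.i.d. pairs $(X_j,Y_j)$, $j=1,\dots,n$, with $n\ge2$ and
$$
Y_j=g(X_j)+\varepsilon_j,\qquad E(\varepsilon_j|X_j)=0,\qquad\operatorname{var}(\varepsilon_j|X_j)\le c_v.\tag{3.1}
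$$
The design measure $P_X$ is arbitrary subject to $P_X(\mathcal Y)=1$, and $\|\cdot\|$ is the norm of $L_2(P_X)$. Put
$$
\omega_g(\delta):=\sup\{|g(y)-g(z)|:y,z\in\mathcal Y,\ \rho(y,z)\le\delta\}.
$$
For $C>0$ and $\beta\in(0,1]$, the class $\mathcal G$ consists of all Borel functions with $\sup_{\mathcal Y}|g|\le C$ and $\omega_g(\delta)\le C\delta^\beta$ for all $\delta$. We abbreviate $\omega_k:=Cr_k^\beta$.

To define the minimax risk, fix a centred law with variance $\sigma^2\le c_v$, and let the errors have this law and be independent of the design. Then
$$
R_n:=\inf_{\hat g}\ \sup_{P_X}\ \sup_{g\in\mathcal G}E\|\hat g-g\|^2.
$$
Let $J$ be the Fisher information for location of the error law. We put $J:=\infty$ if the law has no continuously differentiable density.

Under (2.2) and $J<\infty$, Meister [19] proved that $R_n$ has the order $(\log n)^{-2\beta/\gamma}$. Logarithmic upper bounds for nearest neighbour estimators were given earlier by Biau, Cérou and Guyader [7]. Mas [18], Adcock, Maier and Parhi [1] and Liu [16] study rates for a fixed covariate law on a Hilbert space, which is a different minimax problem. We are not aware of an earlier result on the constant in $R_n$.

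The closest work on the approximation side concerns fat-shattering dimensions. For Lipschitz classes these are essentially packing numbers (see Gottlieb, Kontorovich and Krauthgamer [11]). Building on Long [17], Aiyer *et al.* [2] showed that a bounded class with dimension $k$ at the shattering width $\omega$ has small empirical covers of radius $\omega/2+\epsilon$. Alon *et al.* [3] obtained $L_2$-covers of this radius with logarithmic size $O(k\log^3(e/\epsilon))$.

Thus $\omega/2$ is already known as the critical approximation scale. If $\mathcal G$ is known and logarithmic losses are affordable, as under (2.2), such covers could presumably replace our approximation step. Our construction is explicit and does not refer to $\mathcal G$. It also loses no power of $\log(1/\omega)$, which is needed under (2.3).

The estimator uses $c_v$ and a positive bound $B\ge\sup_{\mathcal Y}|g|$. Put
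$$
V:=c_v+4B^2,\qquad l:=\lfloor n/2\rfloor,\qquad s_k:=(Vk/n)^{1/2}.
$$

*Pilot estimators.* Let $\tilde g_k(x)$ be the average of those $Y_i$, $i\le l$, for which $\rho(x,X_i)\le r_k(\{X_1,\dots,X_l\})$. An empty average is zero.

*Local midranges.* An index $\lambda=(k,q,i,j,S,z)$ consists of

- integers $k,q\ge1$, for which we put $m:=\min\{qk,l\}$;
- two indices $i,j\le m$;
- a set $S\subseteq\{1,\dots,m\}$ with $|S|\le2k$, and a vector $z\in\mathbb Z^S$.

With $a_\nu:=\tilde g_k(X_\nu)+z_\nu s_k/q$ and $S(x):=\{\nu\in S:\rho(x,X_\nu)\le\rho(X_i,X_j)\}$, let $h_\lambda(x)$ be the projection onto $[-B,B]$ of
$$
\begin{cases}\frac12\big(\max_{\nu\in S(x)}a_\nu+\min_{\nu\in S(x)}a_\nu\big),&\text{if }S(x)\ne\emptyset,\\ \tilde g_k(x),&\text{otherwise.}\end{cases}\tag{3.2}
$$
This function receives the weight
$$
\pi_\lambda:=\frac{2^{-k}}{q(q+1)}\cdot\frac1{m^2(eq^2)^k}\prod_{\nu\in S}\frac1{4(1+z_\nu^2)}.\tag{3.3}
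$$
There are at most $q^{2k}(1+1/q)^m\le(eq^2)^k$ admissible sets $S$, and $\sum_{z\in\mathbb Z}(1+z^2)^{-1}<4$. Hence $\sum_\lambda\pi_\lambda\le1$.

*Aggregation.* Start with $\pi_{l+1,\lambda}:=\pi_\lambda$. For $t=l+1,\dots,n$, put
$$
\hat g_t:=\frac{\sum_\lambda\pi_{t,\lambda}h_\lambda}{\sum_\lambda\pi_{t,\lambda}},\qquad
\pi_{t+1,\lambda}:=\pi_{t,\lambda}\exp\Big\{\operatorname{arsinh}\frac{u_{t,\lambda}(Y_t-\hat g_t(X_t))}{4V}-\frac{3u_{t,\lambda}^2}{32V}\Big\},\tag{3.4}
$$
where $u_{t,\lambda}:=h_\lambda(X_t)-\hat g_t(X_t)$. Our estimator is $\hat g:=(n-l)^{-1}\sum_{t=l+1}^n\hat g_t$.

Midpoints of upper and lower envelopes are classical in optimal recovery (Micchelli and Rivlin [20]). The rule (3.4) is a progressive mixture (see Juditsky, Rigollet and Tsybakov [13]). It combines a second-order correction as in Wintenberger [22] with an influence function in the manner of Catoni [9].

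**Theorem 3.1.** *In model (3.1), for every design measure, every Borel function $g$ with $\sup_{\mathcal Y}|g|\le B$, every $k\ge1$ and every $\omega\ge\omega_g(r_k)$,*
$$
E\|\hat g-g\|^2\le\frac{\omega^2}4+K\,\frac{Vk}n\log\Big(2+\frac{n\omega^2}{Vk}\Big).
$$

The factor $1/4$ cannot be improved.

**Theorem 3.2.** *For every $k$ with $r_k\le1$,*
$$
R_n\ge\frac{\omega_k^2}4\Big(1-\frac nk\min\Big\{2,\frac{J\omega_k^2}4\Big\}\Big).
$$

These two bounds give our main result. Define the critical index
$$
k_n:=\min\{k\ge1:k\ge nr_k^{2\beta}\}.
$$

**Theorem 3.3.** *(a) Under (2.2), for every error law,*
$$
\liminf_{n\to\infty}(\log n)^{2\beta/\gamma}R_n=\frac{C^2}4\,\underline c^{\,2\beta/\gamma},\qquad
\limsup_{n\to\infty}(\log n)^{2\beta/\gamma}R_n=\frac{C^2}4\,\overline c^{\,2\beta/\gamma}.
$$

*(b) Let $J<\infty$. Under (2.3), and in particular under (2.4),*
$$
R_n\sim\frac{C^2}4\,r_{k_n}^{2\beta}.
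$$

*(c) Let $J<\infty$. Then (2.3) holds if and only if $R_{2n}\sim R_n$.*

*Parts (a) and (b) remain true if $R_n$ is replaced by the maximal risk of $\hat g$ over all models (3.1) with $g\in\mathcal G$, for any fixed $B\ge C$. In part (a) one may also run $\hat g$ with $\log n$ in place of both $B$ and $c_v$.*

Part (a) needs only the entropy hypothesis of [19]. It shows that the normalised minimax risk converges if and only if $\delta^\gamma\log\mathcal D(\delta)$ converges. The limit is then attained by an estimator which knows none of $\mathcal Y$, $P_X$, $\beta$, $C$, $\gamma$ and $c_v$. In Example 2.2 with $\beta=1$, we obtain $R_n\sim(CL/\log_2n)^2$.

By part (c), the hypothesis (2.3) covers exactly those sets on which doubling the sample brings no asymptotic gain.

The pointwise problem of [19] has a different constant. Consider
$$
R_n^{\rm pt}:=\inf_{P_X}\ \inf_{\hat g}\ \sup_{g\in\mathcal G}\ \sup_{x\in\mathcal Y}E|\hat g(x)-g(x)|^2 .
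$$

**Theorem 3.4.** *Under (2.2), for every error law, the lower and upper limits of $(\log n)^{2\beta/\gamma}R_n^{\rm pt}$ are $C^2\underline c_0^{\,2\beta/\gamma}$ and $C^2\overline c_0^{\,2\beta/\gamma}$.*

The estimator of [19] averages the responses in the open ball of radius $h$ around $x$. It returns zero if the proportion of design points in that ball does not exceed a ridge parameter. Let $R_n^{\rm NW}$ be defined like $R_n$, with the infimum restricted to these estimators, for all deterministic bandwidths and ridge parameters.

**Theorem 3.5.** *Under (2.4) and $J<\infty$, we have $R_n^{\rm NW}\sim4R_n$.*

**Remark 3.1.** The estimator $\hat g$ mixes a very large family, and we make no claim of computational efficiency. As in [19], the least favourable design depends on $n$. For sets which satisfy (2.2) but not (2.3), we determine the lower and upper limits of the normalised risk, but not an asymptotic equivalent of $R_n$.

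## 4. Classification

We use the supervised model of [19]. The training data $(Z_j,W_j)$, $j=1,\dots,n$, are i.i.d. with $P[W_j=1]=w$ for a fixed $w\in(0,1)$. Given $W_j=0$ or $W_j=1$, the variable $Z_j$ has the law $P_X$ or $P_Y$, respectively. Both laws are carried by $\mathcal Y$.

For $\kappa\in[0,1)$, the class $\mathcal P_{C,\beta,\kappa}$ consists of the pairs with $\operatorname{TV}(P_X,P_Y)\ge\kappa$ for which $p_X:=dP_X/d(P_X+P_Y)$ satisfies
$$
|p_X(y)-p_X(z)|\le d(y,z):=C\rho(y,z)^\beta
$$
on some Borel set $\mathcal Y_0\subseteq\mathcal Y$ carrying both laws. The maximal excess risk of a classifier $\varphi$ is
$$
\mathcal E_n(\varphi):=\sup_{\mathcal P_{C,\beta,\kappa}}E\big\{P_X(\varphi=1)+P_Y(\varphi=0)-1+\operatorname{TV}(P_X,P_Y)\big\}.
$$
The expectation refers to the training data, and $\sup\emptyset:=0$. Put $\mathcal E_n^*:=\inf_\varphi\mathcal E_n(\varphi)$.

Meister [19] found the order $(\log n)^{-\beta/\gamma}$ of $\mathcal E_n^*$ under (2.2), for sufficiently small $\kappa$. For rates in finite dimension see Audibert and Tsybakov [6]. Wakayama and Imaizumi [21] study perfect classification of functional data, and Ashlagi *et al.* [5] study classes separated by a margin in metric spaces. Here the two groups may overlap.

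The constant depends on how much mass the constraint $\operatorname{TV}\ge\kappa$ forces away from the decision boundary. With the harmonic mean $H(a,b):=2ab/(a+b)$, define for $x\in\mathcal Y$
$$
\tau(x):=\sup\big\{H(a,b):\ a,b\in(0,1],\ y,z\in\mathcal Y,\ a\le2d(x,y),\ b\le2d(x,z),\ a+b\le2d(y,z)\big\}.
$$
This is the largest total variation distance which is compatible with $p_X(x)=1/2$. Put
$$
\mathcal Y_t:=\{x\in\mathcal Y:\tau(x)\ge t\},\qquad\Psi_k:=\sup_{\kappa<t\le1}\Big(1-\frac\kappa t\Big)\,C\,r_k(\mathcal Y_t)^\beta .
$$
Suppose that three points of $\mathcal Y$ have mutual $d$-distances at least $\tau_0\in(0,1]$. Any $x$ has $d$-distance at least $\tau_0/2$ from two of them, so that $\tau\ge\tau_0$. Therefore
$$
\Psi_k=(1-\kappa)\,Cr_k^\beta\qquad\forall k\tag{4.1}
$$
holds if $\kappa=0$, and also if $\mathcal Y$ contains three points with mutual $\rho$-distances at least $C^{-1/\beta}$.

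Our classifier first balances the sample by von Neumann's pairing device: whenever $W_{2j-1}\ne W_{2j}$, we retain $(Z_{2j-1},1-2W_{2j-1})$. Denote the retained pairs by $(X_i,Y_i)$, $i\le n'$. If $n'<2$, put $\hat\varphi:=0$.

Otherwise, construct $h_\lambda$ and $\pi_\lambda$ from the retained sample as in Section 3, with $B=c_v=1$ and $l=\lfloor n'/2\rfloor$. Put $M:=n'-l$ and $\operatorname{sgn}0:=1$. Let $(\hat\lambda,\hat u)$ maximise
$$
\frac1M\sum_{i>l}Y_i\operatorname{sgn}\big(h_\lambda(X_i)-u\big)-\Big\{\frac2M\log\frac1{\pi_\lambda}\Big\}^{1/2}\tag{4.2}
$$
over all $\lambda$ and $u\in\mathbb R$. The maximum is attained, since only finitely many indices have a penalty below any given level. We put $\hat\varphi(z):=0$ if $h_{\hat\lambda}(z)\ge\hat u$, and $\hat\varphi(z):=1$ otherwise. This rule uses no parameter of the model.

**Theorem 4.1.** *If $k=k(n)\to\infty$ and $k=o(n\omega_k^2)$, then $\mathcal E_n(\hat\varphi)\le\Psi_k+o(\omega_k)$.*

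**Theorem 4.2.** *If $k=k(n)\to\infty$ and $n\omega_k^2=o(k)$, then $\mathcal E_n^*\ge\Psi_k-o(\omega_k)$.*

As in the regression problem, the two bounds meet.

**Theorem 4.3.** *(a) Under (2.2), the sequences $\mathcal E_n^*$, $\mathcal E_n(\hat\varphi)$ and $\Psi_n$, each multiplied by $(\log n)^{\beta/\gamma}$, have the same lower limit and the same upper limit.*

*(b) Assume either (2.3) and (4.1), or (2.4) and $\kappa<\sup_{\mathcal Y}\tau$. Then*
$$
\mathcal E_n^*\sim\mathcal E_n(\hat\varphi)\sim\Psi_{k_n}.
$$

In particular, if (4.1) holds and $\log\mathcal D(\delta)\sim c\delta^{-\gamma}$, then
$$
\mathcal E_n^*\sim(1-\kappa)\,C\,(c/\log n)^{\beta/\gamma}.
$$

## 5. Proofs

**Proof of Lemma 2.1.** Fix $\epsilon\in(0,1/2)$ and an integer $p$ with $(1+\epsilon/2)^p\ge2$. By (2.4) and the Hahn–Banach theorem, there is a bounded linear map $\Pi$ from $\mathcal X$ to $(\mathbb R^p,|\cdot|_\infty)$ such that $\Pi\mathcal Y$ has an interior point. After translating $\mathcal Y$ and rescaling $\Pi$, we have $0\in\mathcal Y$ and $[-1,1]^p\subseteq\Pi\mathcal Y$.

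We may assume $r_k(A)>0$. For $0<\delta<r_k(A)$, take $k+1$ points of $A$ with mutual distances greater than $\delta$. Multiply them by $1-\epsilon$ and call the resulting set $A'$. By convexity, $A'\subseteq\mathcal Y$, and $\Pi a+[-\epsilon,\epsilon]^p\subseteq\Pi\mathcal Y$ for all $a\in A'$.

Put $b:=\epsilon(1+\epsilon/2)/2\le\epsilon$. For a translate $\Gamma$ of the lattice $\epsilon\mathbb Z^p$, consider the pairs $(a,v)\in A'\times\Gamma$ with $|\Pi a-v|_\infty\le b$. Averaged over all translates, their number is $(k+1)(2b/\epsilon)^p\ge2k+2$. Fix a translate with at least this many pairs.

For each $v$ which occurs in a pair, choose $y_v\in\mathcal Y$ with $\Pi y_v=v$. The pair $(a,v)$ then gives the point
$$
(a+\epsilon y_v)/(1+\epsilon)\in\mathcal Y,
$$
whose distance from $A$ is at most $3\epsilon\operatorname{diam}\mathcal Y$.

Two such points with the same $v$ have distance greater than $\delta(1-\epsilon)/(1+\epsilon)$. For different $v$, note that $\Pi(a+\epsilon y_v)$ lies within $b$ of $(1+\epsilon)v$. These images therefore differ by at least $(1+\epsilon)\epsilon-2b=\epsilon^2/2$, and the points have distance at least $\epsilon^2/(4\|\Pi\|)$. This exceeds $r_k$ for all large $k$, independently of $A$. Let $\delta\uparrow r_k(A)$ and choose $\epsilon$ small in terms of $\eta$. ∎

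**Proof of Lemma 2.2.** Put $X_{m+1}:=X$ and attach independent uniform marks $U_1,\dots,U_{m+1}$ to the points. Let $I^+:=\{i\le m+1:X_i\in T\}$ and $r^+:=r_k(\{X_i:i\in I^+\})$. Either $r^+$ is zero, or it is attained by $k+1$ of the points. Hence there are at most $k+1$ indices whose deletion changes $r^+$. By exchangeability,
$$
P[r^+\ne\hat r]\le(k+1)/(m+1).\tag{5.1}
$$

(a) The *downward scan* of an index set with radius $r$ visits the indices in decreasing lexicographic order of $(g(X_i),U_i)$. It keeps an index if its point has distance greater than $r$ from all points kept before. The *upward scan* uses the reverse order.

Let $S$ consist of the indices kept by either scan of $I$ with radius $\hat r$. By (2.1), each scan keeps at most $k$ indices. The same holds for the two scans of $I^+$ with radius $r^+$. By exchangeability, each of the latter keeps $m+1$ with probability at most $k/(m+1)$.

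Let $F$ be the event that one of them keeps $m+1$ or that $r^+\ne\hat r$. By (5.1), $P(F)\le(3k+1)/(m+1)$. On $\{X\in T\}\setminus F$, both scans of $I^+$ reject $m+1$. A rejected index does not affect later decisions, so these scans keep the same indices as the scans of $I$. The rejection in the downward scan provides $j\in S$, and the rejection in the upward scan provides $i\in S$.

(b) Consider a finite family of points $x_i$ whose $k$th packing radius is $r$. The indices whose mark is the largest within distance $r$ belong to points with mutual distances greater than $r$. So there are at most $k$ of them. Averaging over the marks gives
$$
\sum_i\frac1{\#\{j:\rho(x_i,x_j)\le r\}}\le k.\tag{5.2}
$$
Apply this to $X_1,\dots,X_m$ and to $X_1,\dots,X_{m+1}$, and use exchangeability and (5.1). ∎

Two further lemmas prepare the proof of Theorem 3.1. In the first one, $\mathcal Y$ may be any Borel set which carries the design, finite or not.

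**Lemma 5.1.** *In model (3.1) with $\sup_{\mathcal Y}|g|\le B$, fix $k\ge1$, a Borel set $T\subseteq\mathcal Y$ and $\omega\in[\omega_g(r_k),2B]$. Put $s:=s_k$ and $q:=\lfloor\omega^2/s^2\rfloor+1$. Let $X$ have the law $P_X$ and be independent of the data.*

*There exist an index $\lambda$, determined by the first $l$ observations and an independent randomisation, a random variable $\xi\ge0$ and an event $F$ such that*
$$
|h_\lambda(X)-g(X)|\le\omega+s/2+\xi,\tag{5.3}
$$
$$
|h_\lambda(X)-g(X)|\le\tfrac12\,\omega_g(r_k(T))+s/(2q)\quad\text{on }\{X\in T\}\setminus F,\tag{5.4}
$$
$$
E\xi^2\le12s^2,\qquad\omega^2P(F)\le8s^2,\qquad E\log(1/\pi_\lambda)\le Kk\log(2q).\tag{5.5}
$$

**Proof.** Apply Lemma 2.2(a) with $m=\min\{qk,l\}$ to obtain $\hat r$, $S$ and $F$. We have $\hat r\le r_k(T)\le r_k$, and $\hat r=\rho(X_i,X_j)$ for some $i,j\le m$. For $\nu\le m$, let $z_\nu$ be an integer nearest to $q\{g(X_\nu)-\tilde g_k(X_\nu)\}/s$. This defines $\lambda$, and $|a_\nu-g(X_\nu)|\le s/(2q)$. The projection onto $[-B,B]$ can only reduce errors.

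On $\{X\in T\}\setminus F$, the numbers $g(X_\nu)-g(X)$, $\nu\in S(X)$, have their maximum in $[0,\omega_g(\hat r)]$ and their minimum in $[-\omega_g(\hat r),0]$. Their midrange therefore has modulus at most $\omega_g(\hat r)/2$. This proves (5.4).

Let $\xi$ be the modulus of the average of the errors which enter $\tilde g_k(X)$, and put $\xi:=B$ if there are none. Then (5.3) holds in both cases of (3.2). If the average has $N$ terms, the second moment of $\xi$ given the design points is at most $2V/(1+N)$. Lemma 2.2(b), applied to $l$ points, gives
$$
E\xi^2\le2V(2k+1)/(l+1)\le12s^2.
$$
Moreover, $P(F)\le4k/(m+1)\le\max\{4/q,8k/n\}$. Since $\omega^2\le qs^2$ and $\omega^2\le V$, we get $\omega^2P(F)\le8s^2$.

It remains to bound the weight. The bias–variance decomposition given the design, Lemma 2.2(b) and $l\ge n/3$ yield
$$
E|\tilde g_k(X_\nu)-g(X_\nu)|^2\le\omega^2+c_vk/l\le(q+3)s^2 .
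$$
An integer nearest to $u$ has modulus at most $2|u|$, so $Ez_\nu^2\le16q^3$. Using $|S|\le2k$ and Jensen's inequality twice, we obtain
$$
E\sum_{\nu\in S}\log(1+z_\nu^2)\le2k\log\Big(1+\frac1{2k}\sum_{\nu\le m}Ez_\nu^2\Big)\le2k\log(1+8q^4).
$$
Since $m\le qk$, the remaining factors in (3.3) contribute at most $Kk\log(2q)$ to $\log(1/\pi_\lambda)$. ∎

**Lemma 5.2.** *Let $E'$ denote the conditional expectation given the first $l$ observations. For every $\lambda$,*
$$
E'\|\hat g-g\|^2\le\|h_\lambda-g\|^2+\frac{8V}{n-l}\log\frac1{\pi_\lambda}.
$$

**Proof.** We have $\exp(\operatorname{arsinh}\zeta)=\zeta+(1+\zeta^2)^{1/2}\le1+\zeta+\zeta^2/2$. As arsinh is odd, this also gives $\operatorname{arsinh}\zeta\ge\zeta-\zeta^2/2$.

Let $E_t$ denote the conditional expectation given $X_t$ and the first $t-1$ observations. Write
$$
u:=u_{t,\lambda},\qquad\Delta:=g(X_t)-\hat g_t(X_t),\qquad a:=\frac{u\Delta}{4V},\qquad v:=\frac{u^2}{16V}.
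$$
The argument $\zeta$ of arsinh in (3.4) satisfies $E_t\zeta=a$ and $a^2\le E_t\zeta^2\le v$. Also $|a|\le1/4$. Hence
$$
E_t\frac{\pi_{t+1,\lambda}}{\pi_{t,\lambda}}\le(1+a+v/2)\,e^{-3v/2}\le e^{a-a^2}\le1+a.
$$
Since $\sum_\lambda\pi_{t,\lambda}u_{t,\lambda}=0$, the total weight is a supermartingale. Thus $E'\pi_{n+1,\lambda}\le1$, and so $E'\log\pi_{n+1,\lambda}\le0$.

On the other hand,
$$
E_t\log\frac{\pi_{t+1,\lambda}}{\pi_{t,\lambda}}\ge a-2v=\frac{\Delta^2-(\Delta-u)^2}{8V},
$$
where $\Delta-u=g(X_t)-h_\lambda(X_t)$. Summation over $t$ gives
$$
0\ge\log\pi_\lambda+\frac1{8V}\sum_{t=l+1}^n\big(E'\|\hat g_t-g\|^2-\|h_\lambda-g\|^2\big).
$$
The convexity of the squared norm completes the proof. ∎

**Proof of Theorem 3.1.** The bound increases in $\omega$, so we may take $\omega=\omega_g(r_k)\le2B$. Apply Lemma 5.1 with $T=\mathcal Y$. Since $\omega\le s\sqrt q$,
$$
E\|h_\lambda-g\|^2\le\Big(\frac\omega2+\frac s{2q}\Big)^2+3\Big(\omega^2P(F)+\frac{s^2}4+E\xi^2\Big)\le\frac{\omega^2}4+62s^2 .
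$$
Lemma 5.2 holds for all indices simultaneously, so we may insert this random $\lambda$ and take expectations. The claim follows from (5.5), $n-l\ge n/2$ and $\log(2q)\le2\log(2+\omega^2/s^2)$. ∎

**Proof of Theorem 3.2.** We use Assouad's cube, as in [19], with the largest admissible amplitude. Let $0<\delta<r_k$ and $v:=C\delta^\beta$. Let $P_X$ be uniform on points $x_0,\dots,x_k\in\mathcal Y$ with mutual distances greater than $\delta$. For $\theta\in\{-1,1\}^{k+1}$, put $A_\theta:=\{x_j:\theta_j=1\}$ and
$$
g_\theta(x):=\big(v-C\rho(x,A_\theta)^\beta\big)_+-v/2,
$$
where $\rho(x,\emptyset):=\infty$. Then $g_\theta\in\mathcal G$ and $g_\theta(x_j)=\theta_jv/2$.

Fix $j$ and all coordinates of $\theta$ except $\theta_j$. Let $p_\pm$ be the densities of the data under $\theta_j=\pm1$ with respect to a common dominating measure. Pointwise minimisation and the Cauchy–Schwarz inequality show that every estimator satisfies
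$$
\frac12\sum_\pm\int\big(\hat g(x_j)\mp v/2\big)^2p_\pm\ge\frac{v^2}4\int\frac{2p_+p_-}{p_++p_-}\ge\frac{v^2}4\Big(\int\sqrt{p_+p_-}\Big)^2 .
$$
We normalise the squared Hellinger distance as $\int(\sqrt{f_1}-\sqrt{f_2})^2$. Its value $\mathcal H^2$ for the error law and its shift by $v$ obeys the standard bound $\mathcal H^2\le\min\{2,Jv^2/4\}$. Hence
$$
\Big(\int\sqrt{p_+p_-}\Big)^2=\Big(1-\frac{\mathcal H^2}{2(k+1)}\Big)^{2n}\ge1-\frac nk\min\{2,J\omega_k^2/4\}.
$$
Average over $j$ and $\theta$, and let $\delta\uparrow r_k$. ∎

For the statements under (2.2) we use the indices $k_n^\pm:=\lceil n\exp(\pm\sqrt{\log n})\rceil$ and the covering radii $e_k:=\inf\{\delta:\mathcal N(\delta)\le k\}$.

**Lemma 5.3.** *(a) If $u_k\ge0$ is non-increasing and $p>0$, then $(\log n)^pu_{k_n^\pm}$ has the same lower and upper limits as $(\log n)^pu_n$.*

*(b) Under (2.2), the lower and upper limits of $r_k^\gamma\log k$ are $\underline c$ and $\overline c$. Those of $e_k^\gamma\log k$ are $\underline c_0$ and $\overline c_0$.*

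**Proof.** (a) Since $\log k_n^\pm\sim\log n$, every limit point of the first sequence is a limit point of the second. Conversely, fix $\epsilon\in(0,1)$ and let $j$ be large. Then $n=\lceil j^{1+\epsilon}\rceil$ gives $u_{k_n^\pm}\le u_j$, and $n=\lfloor j^{1-\epsilon}\rfloor$ gives $u_{k_n^\pm}\ge u_j$. Let $j$ run through a subsequence which realises the lower or the upper limit, respectively, and then let $\epsilon\downarrow0$.

(b) The inequality $\mathcal D(\delta)\le k$ implies $r_k\le\delta$, and $\mathcal D(\delta)>k$ implies $r_k\ge\delta$. Taking $\delta=(c/\log k)^{1/\gamma}$ with $c>\overline c$ or $c<\underline c$, we see that all limit points lie in $[\underline c,\overline c]$. For $k=\mathcal D(\delta)$ we have
$$
r_k^\gamma\log k\le\delta^\gamma\log\mathcal D(\delta)\le r_{k-1}^\gamma\log k,
$$
so both end points are limit points. The same proof applies to $\mathcal N$ and $e_k$. ∎

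**Proof of Theorem 3.3.** (a) Apply Theorem 3.1 with $k=k_n^-$ and $\omega=\omega_k$. The remainder tends to zero faster than any power of $1/\log n$, even if $V$ has the order $\log^2n$. Apply Theorem 3.2 with $k=k_n^+$. Then $R_n$ and the maximal risk of $\hat g$ both lie between
$$
(1-o(1))\,\omega_{k_n^+}^2/4\qquad\text{and}\qquad(1+o(1))\,\omega_{k_n^-}^2/4.
$$
Lemma 5.3 gives the claim.

(b) We have $k_n\to\infty$. By (2.3) and monotonicity, $r_{\lceil tk\rceil}\sim r_k$ for every fixed $t>0$, and $r_{k-1}\sim r_k$. Since $nr_{k_n}^{2\beta}\le k_n<nr_{k_n-1}^{2\beta}+1$, it follows that
$$
k_n\sim nr_{k_n}^{2\beta}.\tag{5.6}
$$
Take $k=\lceil tk_n\rceil$. By Theorem 3.1, the maximal risk of $\hat g$ divided by $r_{k_n}^{2\beta}$ has upper limit at most
$$
C^2/4+KVt\log\big(2+C^2/(Vt)\big).
$$
By Theorem 3.2, $R_n/r_{k_n}^{2\beta}$ has lower limit at least $\frac14C^2\{1-JC^2/(4t)\}$. Let $t\downarrow0$ in the first bound and $t\uparrow\infty$ in the second.

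(c) Since $k_n\le k_{2n}\le2k_n$, condition (2.3) and part (b) imply $R_{2n}\sim R_n$.

Conversely, assume $R_{2n}\sim R_n$. Fix $\epsilon\in(0,1)$ and put $n_1:=\lfloor\epsilon k/\omega_k^2\rfloor$ and $n_2:=\lceil k/(\epsilon\omega_k^2)\rceil$. As $R_n$ is non-increasing and $n_2/n_1$ is bounded, $R_{n_1}\sim R_{n_2}$ for $k\to\infty$. Theorem 3.2 with the index $k$ and Theorem 3.1 with the index $2k$ give
$$
R_{n_1}\ge\frac{\omega_k^2}4\Big(1-\frac{J\epsilon}4\Big),\qquad
R_{n_2}\le\frac{\omega_{2k}^2}4+2KV\epsilon\,\omega_k^2\log\Big(2+\frac1{2V\epsilon}\Big).
$$
Here we used that $x\mapsto x\log(2+c/x)$ is increasing for $c>0$. Letting $k\to\infty$ and then $\epsilon\downarrow0$, we obtain $\omega_{2k}/\omega_k\to1$. ∎

**Proof of Theorem 3.4.** Fix $\epsilon\in(0,1/2)$.

For the upper bound, let $k=k_n^-$. Take $P_X$ uniform on at most $k$ points of $\mathcal Y$ whose $(1+\epsilon)e_k$-balls cover $\mathcal Y$. Estimate $g(x)$ by the average response at a nearest one of these points, and by zero if there is no such response. A binomial variable $N$ with parameters $n$ and $p\ge1/k$ satisfies $E(1+N)^{-1}\le k/n$. Hence
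$$
R_n^{\rm pt}\le C^2\{(1+\epsilon)e_k\}^{2\beta}+(2c_v+C^2)k/n .
$$

For the lower bound, let $k=k_n^+$, $\delta:=(1-2\epsilon)e_k$ and $L:=\mathcal N(\epsilon e_k)$. By (2.2) and Lemma 5.3, $\log L=O(\log n)$. Given $P_X$, consider the open $\delta$-balls around the centres of a minimal intrinsic $\epsilon e_k$-cover.

Suppose that each of these balls had mass greater than $(\log L)/k$. By the union bound, $k$ independent draws from $P_X$ would then hit all of them with positive probability. This would give $\mathcal N((1-\epsilon)e_k)\le k$, contrary to the definition of $e_k$.

So some open $\delta$-ball with centre $x\in\mathcal Y$ has mass at most $(\log L)/k=o(1/n)$. For large $n$, the functions $\pm C(\delta^\beta-\rho(x,\cdot)^\beta)_+$ belong to $\mathcal G$. They produce the same data unless a design point falls into this ball. Therefore $R_n^{\rm pt}\ge(1-o(1))C^2\delta^{2\beta}$. Apply Lemma 5.3 and let $\epsilon\downarrow0$. ∎

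**Proof of Theorem 3.5.** By Lemma 2.1 and Theorem 3.3(b), we have to show that $R_n^{\rm NW}\sim\omega_{k_n}^2$. Fix $\epsilon\in(0,1)$.

For the upper bound, take $k=\lceil\epsilon k_n\rceil$, $h=(1+\epsilon)r_k$ and a ridge parameter below $1/n$. The proof of (5.2) also applies to open balls of radius $h$. So the number $N$ of design points in the ball around an independent point $X$ satisfies $E(1+N)^{-1}\le k/n$. The risk is therefore at most $C^2h^{2\beta}+(2c_v+C^2)k/n$. By (5.6), this equals $(1+O(\epsilon)+o(1))\omega_{k_n}^2$.

For the lower bound we use Kottman's theorem [15]: every infinite-dimensional Banach space contains a sequence of unit vectors with mutual distances greater than one. Apply it to the closed span of $\mathcal Y-\mathcal Y$. By density, we find $L:=\lceil\epsilon^{-2}\rceil$ such vectors $v_1,\dots,v_L$ in the span itself. They are parallel to the affine hull of some polytope contained in $\mathcal Y$. If $x_0$ is a relative interior point of that polytope, there is $h_0\in(0,1]$ with $x_0+hv_j\in\mathcal Y$ for all $j$ and $0\le h\le h_0$.

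Since $J<\infty$, we have $\sigma^2>0$. Put $k:=\lceil tk_n\rceil$ with $t:=C^2/\min\{C^2,\sigma^2\}$, so that $\omega_k\sim\omega_{k_n}$. We distinguish three ranges of bandwidths. The bounds are uniform within each range and hold for every ridge parameter.

*Case $h<r_k$.* Take $g\equiv C$ and the uniform design on $k+1$ points with mutual distances greater than $h$. At a point which is observed $N$ times, the conditional risk is $C^2$ or $\sigma^2/N$. By Jensen's inequality and (5.6), the risk is at least
$$
\min\{C^2,\sigma^2\}/(1+n/k)\sim\omega_{k_n}^2.
$$

*Case $r_k\le h\le h_0$.* Fix $\vartheta\in(1-\epsilon,1)$ such that the vectors $\vartheta v_j$ have mutual distances at least one. Give the mass $\epsilon$ to $x_0$ and the mass $(1-\epsilon)/L$ to each $x_j:=x_0+\vartheta hv_j$. Take $g:=C\min\{\rho(x_0,\cdot),\vartheta h\}^\beta$.

For $j\ge1$, the open $h$-ball around $x_j$ contains only the support points $x_0$ and $x_j$. If these are observed $N_0$ and $N_j$ times, the conditional mean of the estimator at $x_j$ is either zero or $g(x_j)N_j/(N_0+N_j)$. The last ratio converges in probability to a limit at most $\epsilon$, and its law does not depend on $h$. So the risk is at least $((1-\epsilon)^5-o(1))\omega_k^2$.

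*Case $h>h_0$.* Take the uniform design on two points at distance $h_0/2$, and a function $g\in\mathcal G$ whose values there differ by $C(h_0/2)^\beta$. The estimator has the same value at both points, so its risk is bounded away from zero.

Letting $\epsilon\downarrow0$ completes the proof. ∎

For classification we put $\mu:=(P_X+P_Y)/2$ and $f:=2p_X-1$. Then $dP_X=(1+f)\,d\mu$, $dP_Y=(1-f)\,d\mu$ and
$$
\int f\,d\mu=0,\qquad\int|f|\,d\mu=\operatorname{TV}(P_X,P_Y),\qquad|f(y)-f(z)|\le2d(y,z)\ \text{ on }\mathcal Y_0.
$$
After removing a null set, we have $|f|\le1$ on $\mathcal Y_0$. In terms of the sign $\chi:=1-2\varphi$, the excess risk of a fixed rule is
$$
\mathcal L(\chi):=\int(|f|-\chi f)\,d\mu .
$$
The partial derivatives of $H$ are positive with sum at most two. Therefore
$$
H(a-\epsilon,b-\epsilon)\ge H(a,b)-2\epsilon\quad(0\le\epsilon<\min\{a,b\}),\qquad H(a,b)\le2\min\{a,b\}.\tag{5.7}
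$$

**Proof of Theorem 4.1.** The number $n'$ is binomial with parameters $\lfloor n/2\rfloor$ and $2w(1-w)$. So the event $n'<w(1-w)n/2$ has exponentially small probability. This probability is $o(\omega_k)$, because $n\omega_k^2\to\infty$. We condition on a value $n'\ge w(1-w)n/2$; all bounds below are uniform in this value and over $\mathcal P_{C,\beta,\kappa}$.

The retained data follow model (3.1) on $\mathcal Y_0$, with the design measure $\mu$, the regression function $f$ and $B=c_v=1$. We have $s:=(5k/n')^{1/2}=o(\omega_k)$, and we may assume $s\le\omega_k\le1$.

*Selection.* Write $\chi_{\lambda,u}:=\operatorname{sgn}(h_\lambda-u)$ and let $\operatorname{pen}_\lambda$ be the penalty in (4.2). Let $\Delta_\lambda$ be the supremum over $u$ of the absolute deviation of the average in (4.2) from $\int\chi_{\lambda,u}f\,d\mu$.

Condition on the first $l$ retained pairs. The Dvoretzky–Kiefer–Wolfowitz inequality gives $E\Delta_\lambda\le KM^{-1/2}$. The bounded differences inequality then gives
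$$
P[\Delta_\lambda>KM^{-1/2}+\operatorname{pen}_\lambda+x]\le\pi_\lambda e^{-Mx^2/2},\qquad x>0.
$$
Summing over $\lambda$ and integrating over $x$, we get $E\sup_\lambda(\Delta_\lambda-\operatorname{pen}_\lambda)_+\le KM^{-1/2}$. By the definition of $(\hat\lambda,\hat u)$, still conditionally,
$$
E\mathcal L(\chi_{\hat\lambda,\hat u})\le\inf_{\lambda,u}\{\mathcal L(\chi_{\lambda,u})+2\operatorname{pen}_\lambda\}+KM^{-1/2}.\tag{5.8}
$$

*A good candidate.* Put $\epsilon:=5\omega_k$ and $T:=\{x\in\mathcal Y_0:|f(x)|\le\epsilon\}$. Take $\lambda$ from Lemma 5.1 with $\omega=2\omega_k$. By (5.5),
$$
E\operatorname{pen}_\lambda+M^{-1/2}\le Ks\{\log(2+8\omega_k^2/s^2)\}^{1/2}=o(\omega_k).
$$
Put $b:=Cr_k(T)^\beta+s/2\le3\omega_k/2$. We bound the infimum over $u$ in (5.8) by the average over $u\in[-b,b]$. The average of $\chi_{\lambda,u}(x)$ is the projection of $h_\lambda(x)/b$ onto $[-1,1]$. Consider the averaged integrand of $\mathcal L$ at an independent point $X$ with law $\mu$.

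- On $\{X\in T\}\setminus F$, we have $|h_\lambda-f|\le b$ by (5.4). So the integrand is at most $|f|(2-|f|/b)_+\le b$.
- On $\{X\in T\}\cap F$, it is at most $10\omega_k$, and $P(F)\le2s^2/\omega_k^2=o(1)$.
- On $\{X\notin T\}$, a wrong sign requires $|h_\lambda-f|\ge|f|-b$. By (5.3), this implies $\xi\ge|f|-4\omega_k\ge|f|/5$. So the integrand is at most $10\xi$, and $E\xi=O(s)$.

Together with (5.8), this shows that
$$
E\mathcal L(\chi_{\hat\lambda,\hat u})\le Cr_k(T)^\beta\mu(T)+o(\omega_k).\tag{5.9}
$$
For $\kappa=0$, the claim follows from (4.1).

*The mass of $T$.* Let $\kappa>0$. Put $a_+:=\sup_{\mathcal Y_0}f$ and $a_-:=-\inf_{\mathcal Y_0}f$. The positive and the negative part of $f$ both have integral at least $\kappa/2$. Hence $a_\pm\in[\kappa/2,1]$ and $\kappa/2\le\epsilon+a_\pm\,\mu(\pm f>\epsilon)$. It follows that
$$
\mu(T)\le1-(\kappa-2\epsilon)/H(a_+,a_-).
$$
Choose $y,z\in\mathcal Y_0$ with $f(y)\ge a_+-\epsilon$ and $f(z)\le-a_-+\epsilon$. For large $n$ and every $x\in T$, the Hölder condition shows that $a_+-2\epsilon$, $a_--2\epsilon$, $y$ and $z$ are admissible in the definition of $\tau(x)$. Thus $T\subseteq\mathcal Y_t$ for $t:=H(a_+-2\epsilon,a_--2\epsilon)$.

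By (5.7), $\mu(T)\le1-\kappa/t+O(\epsilon)$, with a constant which depends only on $\kappa$. Whether or not $t>\kappa$, the first term in (5.9) is therefore at most $\Psi_k+O(\epsilon\omega_k)$. ∎

**Proof of Theorem 4.2.** First let $\kappa>0$. Fix $\epsilon\in(0,\kappa/10)$ and partition $\mathcal Y$ into $L=L(\epsilon)$ sets of $d$-diameter at most $\epsilon$. Let $n$ be so large that $\omega_k\le\epsilon$ and $m:=\lfloor k/(2L)\rfloor\ge1$. The constants in $O(\epsilon)$ below depend only on $\kappa$.

Consider any $t\in(\kappa,1]$ with $r_k(\mathcal Y_t)>0$, and put $v:=(1-\epsilon)Cr_k(\mathcal Y_t)^\beta$. By the pigeonhole principle, one set of the partition contains points $x_1,\dots,x_{2m}\in\mathcal Y_t$ with mutual $d$-distances at least $v$.

Choose $a,b,y,z$ admissible for $\tau(x_1)$ with $H(a,b)\ge t-\epsilon$. By (5.7), the numbers $a':=a-3\epsilon$ and $b':=b-3\epsilon$ are positive, and $H(a',b')\ge t-7\epsilon$. Hence
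$$
p:=1-\kappa/H(a',b')\ge1-\kappa/t-O(\epsilon).
$$
We claim that
$$
\mathcal E_n^*\ge p_+\,v\,\big(1-\{2n\omega_k^2/m\}^{1/2}\big),\tag{5.10}
$$
where $p_+:=\max\{p,0\}$. We may assume $p>0$.

Let $\mu$ give the masses $\kappa/(2a')$ to $y$, $\kappa/(2b')$ to $z$, and $p/(2m)$ to each $x_i$. For $\theta\in\{-1,1\}^m$, put
$$
f_\theta(y):=a',\qquad f_\theta(z):=-b',\qquad f_\theta(x_{2j-1}):=\theta_jv,\qquad f_\theta(x_{2j}):=-\theta_jv .
$$
We have $a'+v\le a-2\epsilon\le2d(x_i,y)$, and likewise $b'+v\le2d(x_i,z)$. Also $a'+b'\le2d(y,z)$. So the support points are distinct, and $f_\theta$ satisfies the Hölder condition on them. Moreover, $\int f_\theta\,d\mu=0$ and $\int|f_\theta|\,d\mu\ge\kappa$. The measures $(1\pm f_\theta)\,d\mu$ therefore form a pair in $\mathcal P_{C,\beta,\kappa}$.

If one coordinate of $\theta$ is flipped, the squared Hellinger distance between the two laws of $(Z_1,W_1)$ is
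$$
\frac pm\big(\sqrt{1+v}-\sqrt{1-v}\big)^2\le2\omega_k^2/m.
$$
So the total variation distance between the two laws of the training sample is at most $\{2n\omega_k^2/m\}^{1/2}$. Under the uniform prior on $\theta$, this number bounds $E\{\chi(x_i)\operatorname{sgn}f_\theta(x_i)\}$ for every classifier and every $i$. Summing the contributions of the points $x_i$ to $\mathcal L$ proves (5.10).

Since $n\omega_k^2/m\to0$, taking the supremum over $t$ gives $\mathcal E_n^*\ge\Psi_k-(O(\epsilon)+o(1))\omega_k$. Now let $\epsilon\downarrow0$.

For $\kappa=0$, omit $y$, $z$ and the partition. The same argument applies with $p=1$, $m=\lfloor k/2\rfloor$ and $v=(1-\epsilon)\omega_k$. ∎

**Proof of Theorem 4.3.** (a) By Lemma 5.3, $\omega_{k_n^\pm}$ has the order $(\log n)^{-\beta/\gamma}$. So Theorem 4.1 applies with $k=k_n^-$, and Theorem 4.2 applies with $k=k_n^+$. Since $\Psi_k$ is non-increasing, Lemma 5.3(a) gives the claim.

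(b) We first show that
$$
\liminf_{k\to\infty}\Psi_k/\omega_k>0\qquad\text{and}\qquad\Psi_{2k}\sim\Psi_k.\tag{5.11}
$$
This is clear under (2.3) and (4.1). By Lemma 2.1, only the case of (2.4) with $0<\kappa<\sup_{\mathcal Y}\tau$ remains.

Decreasing $a$ and $b$ by $2d(x,x')$ in the definition of $\tau$ and using (5.7), we obtain
$$
|\tau(x)-\tau(x')|\le4d(x,x').
$$
Hence, for any fixed $t\in(\kappa,\sup\tau)$, the set $\mathcal Y_t$ contains a homothetic copy of $\mathcal Y$ with a positive ratio. This gives the first part of (5.11).

The same inequality shows that $(\mathcal Y_t)^\eta\subseteq\mathcal Y_{t-4C\eta^\beta}$. Values $t\le\kappa+4C\eta^\beta$ contribute only $O(\eta^\beta)\omega_k$ to $\Psi_k$. For the other values we apply Lemma 2.1, and find that
$$
\Psi_k\ge\Psi_{2k}\ge\Psi_k-O(\eta^\beta)\,\omega_k
$$
for all large $k$. Letting $\eta\downarrow0$ gives the second part of (5.11).

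By (2.3), (5.11) and monotonicity, we can choose $\epsilon_n\downarrow0$ so slowly that both sequences $k=\lceil\epsilon_nk_n\rceil$ and $k=\lceil k_n/\epsilon_n\rceil$ tend to infinity and satisfy $\omega_k\sim\omega_{k_n}$ and $\Psi_k\sim\Psi_{k_n}$. By (5.6), Theorem 4.1 applies to the first sequence and Theorem 4.2 to the second. Their error terms are $o(\Psi_{k_n})$ by (5.11). ∎
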